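\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\pabs}[1]{\lvert#1\rvert_\pi}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\trans}{^{\mathrm{T}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Complexes}{\mathbb{C}}
\newcommand{\Rpi}{\mathbb{R}/\pi}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\avec}{\boldsymbol{a}}
\newcommand{\bvec}{\boldsymbol{b}}
\newcommand{\xvec}{\boldsymbol{x}}
\newcommand{\yvec}{\boldsymbol{y}}
\newcommand{\zvec}{\boldsymbol{z}}
\newcommand{\tvec}{\boldsymbol{\theta}}
\newcommand{\Bvec}{\boldsymbol{B}}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\Z}{\boldsymbol{Z}}
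\newcommand{\ljk}{\lambda_{jk}}
\newcommand{\lkj}{\lambda_{kj}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Asymptotic enumeration of orientations of a graph\\
by Gaussian integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Isaev, Iyer and McKay for the number
of orientations of an expander graph with prescribed out-degrees, under the
original hypotheses and with the original error term. The main part of the
Fourier integral is evaluated by applying a Gaussian covariance identity
twice. The rest is negligible because, at each of its points, the integrand
can be increased by a large factor per coordinate changed. The only results
quoted without proof are Cheeger's inequality and Pr\'ekopa's theorem on
log-concave functions.
\end{abstract}

\section{Introduction}\label{s:intro}

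Throughout, $G$ is a simple graph on $\{1,\ldots,n\}$ with degrees
$d_1,\ldots,d_n$ and maximum degree~$\varDelta$. Directing every edge of $G$
produces an \textit{orientation}. Its \textit{imbalance sequence}
$\bvec=(b_1,\ldots,b_n)$ records out-degree minus in-degree at each vertex,
so that vertex $j$ has out-degree $(d_j+b_j)/2$. We write $N(G,\bvec)$ for
the number of orientations with imbalance sequence~$\bvec$. Those with
$\bvec=\boldsymbol{0}$ are called \textit{Eulerian}.

Isaev, Iyer and McKay~\cite{IIM} determined $N(G,\bvec)$ asymptotically when
$G$ expands well and $\varDelta\ge n^{1/3+\eps}$. The purpose of this paper
is to prove their theorem by a simpler argument.

The formula is expressed through the model of paired comparisons due to
Zermelo~\cite{Zermelo} and to Bradley and Terry~\cite{BT}. Given positive
numbers $r_1,\ldots,r_n$, this model directs the edge $jk$ from $j$ to $k$
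with probability
\[
   \ljk:=\frac{r_j}{r_j+r_k}.
\]
The expected imbalance sequence is $\bvec$ exactly when
\begin{equation}\label{balance}
   \sum_{k:jk\in G}(\ljk-\lkj)=b_j,\qquad 1\le j\le n.
\end{equation}

The problem was first studied for tournaments, that is, for $G=K_n$. After
estimates by Spencer~\cite{Spencer}, asymptotic formulas were found with the
saddle point method by McKay~\cite{McKay} and by McKay and Wang~\cite{MW}.
Isaev and Isaeva~\cite{II} treated Eulerian orientations of dense expanders.
Since~\cite{IIM} appeared, Isaev, McKay and Zhang~\cite{IMZ} have obtained a
full asymptotic expansion in the Eulerian case, for degrees as small as a
power of $\log n$, from a tail bound for cumulant series.
Isaev~\cite{Isaev} extended that bound to complex functions, and Isaev and
McKay~\cite{IMfactors} applied it to factors of dense graphs. These
expansions are more precise in their own settings than the theorem below,
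and we do not recover them.

Expansion is measured by the \textit{Cheeger constant}
\[
   h(G):=\min_{1\le\abs{U}\le n/2}\frac{\abs{\partial_G U}}{\abs{U}},
\]
where $\partial_G U$ consists of the edges leaving the vertex set~$U$.
Define symmetric matrices $L$ and $A$ by
\[
   \xvec\trans L\xvec=2\sum_{jk\in G}\ljk\lkj(x_j-x_k)^2,\qquad
   \xvec\trans A\xvec=\xvec\trans L\xvec
        +\frac{\varDelta}{n}(x_1+\cdots+x_n)^2.
\]
Let $\X$ be a Gaussian vector with density
$\pi^{-n/2}\abs{A}^{1/2}e^{-\xvec\trans A\xvec}$, where $\abs{A}$ is the
determinant, and put
\begin{align*}
  f_3(\xvec)&:=-\tfrac43\sum_{jk\in G}\ljk\lkj(\ljk-\lkj)(x_j-x_k)^3,\\
  f_4(\xvec)&:=\tfrac23\sum_{jk\in G}\ljk\lkj(1-6\ljk\lkj)(x_j-x_k)^4,\\
  f_6(\xvec)&:=-\tfrac4{45}\sum_{jk\in G}\ljk\lkj
        (1-30\ljk\lkj+120\ljk^2\lkj^2)(x_j-x_k)^6,\\
  \psi(G,\bvec)&:=\E f_4(\X)+\E f_6(\X)
        -\tfrac12\Var f_3(\X)+\tfrac12\Var f_4(\X),\\
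  P(G,\bvec)&:=\prod_{j=1}^n r_j^{(d_j+b_j)/2}\prod_{jk\in G}(r_j+r_k)^{-1}.
\end{align*}

\begin{theorem}[Isaev, Iyer and McKay~\cite{IIM}]\label{t:main}
Fix $\eps,\gamma>0$. Suppose that $G=G(n)$ has an orientation with imbalance
sequence $\bvec=\bvec(n)$, and that, as $n\to\infty$,
\begin{itemize}\itemsep=0pt
 \item[A1.] $n^{1/3+\eps}\le\varDelta\le n-1$;
 \item[A2.] $h(G)\ge\gamma\varDelta$;
 \item[A3.] $r_1,\ldots,r_n$ solve~\eqref{balance} and $r_j/r_k\le 1+R$
   whenever $j$ and $k$ are adjacent, where $0\le R=O(1)$ and
   $R^2\frac{n}{\varDelta}\log\frac{2n}{\varDelta}=o(\log n)$.
\end{itemize}
Then
\begin{multline*}
  N(G,\bvec)=\pi^{-(n-1)/2}P(G,\bvec)^{-1}\varDelta^{1/2}n^{1/2}\abs{A}^{-1/2}\\
  \times\exp\Bigl(\psi(G,\bvec)
     +O\bigl(R^3\varDelta^{-3/2+\eps/2}n+\varDelta^{-3+\eps}n\bigr)\Bigr).
\end{multline*}
\end{theorem}

We start from the same Fourier integral as~\cite{IIM}, and we also split off
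a region $\varOmega_0$ in which all the variables are close together. Both
parts are then handled differently.

Inside $\varOmega_0$, the proof in~\cite{IIM} relies on the theory of complex
martingales~\cite{IMmart}, on $\infty$-norm bounds for $A^{-1}$ and
$A^{\pm1/2}$, and on Isserlis' formula. We replace all of these by
Theorem~\ref{t:gauss}. Its conclusion is modelled on~\cite{IMmart}, but its
hypotheses involve only Euclidean norms, and checking them needs little more
than the chain rule. Its proof combines known ideas from Gaussian analysis.
Bobkov, G\"otze and Houdr\'e~\cite{BGH} used a covariance identity to bound
exponential moments, Nourdin and Peccati~\cite{NP} iterated the identity to
express cumulants, and the bound by gradient times Hessian comes from the
second order Poincar\'e inequalities of~\cite{Chatterjee,NPR}.

Outside $\varOmega_0$, the proof in~\cite{IIM} distinguishes three kinds of
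region, and uses a packing of short paths and a change of variables. We
observe instead that the absolute value of a trigonometric polynomial has
almost all its mass at approximate local maxima; this is the simplest form
of Nikol'skii's inequality~\cite{Nikolskii}. A truncation argument in the
manner of De Giorgi~\cite{DeGiorgi} places all such points
in~$\varOmega_0$. For the truncation we borrow from~\cite{IIM} the map that
folds the circle onto an arc, but we never need its Jacobian.

Section~\ref{s:model} derives the integral, and Section~\ref{s:enum}
estimates it and proves Theorem~\ref{t:main}. The Appendix contains the
proof of Theorem~\ref{t:gauss}. The argument shows in passing that the factor
$\log\frac{2n}{\varDelta}$ can be omitted from~A3. We write $\norm{\cdot}$
for the Euclidean norm of a real or complex vector and for the induced matrix
norm. The product $\xvec\cdot\yvec=\sum_j x_jy_j$ involves no conjugation.

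\section{The Bradley--Terry model and Fourier inversion}\label{s:model}

Direct the edges independently with the probabilities $\ljk$, and let $\Bvec$
be the resulting imbalance sequence. Put $\mu_{jk}:=\ljk-\lkj$, so that
$1-\mu_{jk}^2=4\ljk\lkj$, and define
\begin{equation}\label{Fdef}
   F(\tvec):=\E e^{i(\Bvec-\bvec)\cdot\tvec},\qquad
   \varphi_{jk}(x):=e^{-i\mu_{jk}x}(\cos x+i\mu_{jk}\sin x).
\end{equation}
Both $B_j$ and $b_j$ have the parity of $d_j$, so $B_j-b_j$ is even. Hence
$F$ is a function on the torus $(\Rpi)^n$, where $\Rpi$ denotes the reals
modulo~$\pi$.

\begin{lemma}\label{l:fourier}
If~\eqref{balance} holds, then
$F(\tvec)=\prod_{jk\in G}\varphi_{jk}(\theta_j-\theta_k)$ and
\[
   N(G,\bvec)=\pi^{-n}P(G,\bvec)^{-1}\int_{(\Rpi)^n}F(\tvec)\,d\tvec .
\]
\end{lemma}
\begin{proof}
Let $\xi_{jk}$ be $1$ if $jk$ is directed from $j$ to $k$, and $-1$
otherwise. Then $\E\xi_{jk}=\mu_{jk}$, and~\eqref{balance} gives
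$(\Bvec-\bvec)\cdot\tvec=\sum_{jk\in G}(\xi_{jk}-\mu_{jk})(\theta_j-\theta_k)$.
The product formula follows by independence. The mean of $F$ over the torus
is $\Pr(\Bvec=\bvec)$, and each orientation with imbalance sequence $\bvec$
has probability $P(G,\bvec)$.
\end{proof}

In particular, $F$ is unchanged when the same number is added to every
coordinate.

\section{Enumeration}\label{s:enum}

In this section A1--A3 hold and $n$ is large. All estimates are uniform in
the vertices and points involved. We abbreviate $\psi:=\psi(G,\bvec)$ and set
\[
   \eta:=R^3\varDelta^{-3/2}n+\varDelta^{-3}n,\qquad
   \rho:=\varDelta^{-1/2}\log^3 n .
\]
Assumption A2 is used only through Cheeger's inequality (see
Mohar~\cite{Mohar}), which states that, for $n\ge4$ and $\xvec\in\Reals^n$,
\begin{equation}\label{cheeger}
   \sum_{jk\in G}(x_j-x_k)^2\ge\frac{h(G)^2}{2\varDelta}\norm{\xvec}^2
   \qquad\text{if }x_1+\cdots+x_n=0 .
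\end{equation}

\begin{lemma}\label{l:basic}
The following hold.
\begin{itemize}\itemsep=0pt
\item[(a)] $\ljk\lkj=\Omega(1)$ and $\abs{\mu_{jk}}\le R$ for $jk\in G$.
\item[(b)] $\sum_{j<k}\abs{x_j-x_k}^2
   =O(n/\varDelta)\sum_{jk\in G}\abs{x_j-x_k}^2$ for $\xvec\in\Complexes^n$.
\item[(c)] $\Var(X_j-X_k)=O(\varDelta^{-1})$ for all $j,k$.
\item[(d)] $R^2\varDelta^{-1}n=o(\log n)$, \ $R^2\varDelta^{-2}n\le\eta$, \
   and \ $n^{-2}\le\eta\le n^{-\Omega(1)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds because $\ljk,\lkj\ge1/(2+R)$. In (b) we may assume
$\sum_j x_j=0$. The left side is then $n\norm{\xvec}^2$, and we
apply~\eqref{cheeger} to the real and imaginary parts. By (a)
and~\eqref{cheeger}, every eigenvalue of $A$ is $\Omega(\varDelta)$. This
gives (c), as $\X$ has covariance matrix $(2A)^{-1}$. Part (d) follows from
A1, A3 and the identities
\[
  R^2\varDelta^{-2}n=(R^3\varDelta^{-3/2}n)^{2/3}(\varDelta^{-3}n)^{1/3},\qquad
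  R^3\varDelta^{-3/2}n=(R^2\varDelta^{-1}n)^{3/2}n^{-1/2}.\qedhere
\]
\end{proof}

Let $\pabs{x}$ be the distance from $x$ to the nearest multiple of $\pi$, and
define
\[
   \varOmega_0:=\{\tvec\in(\Rpi)^n:
        \pabs{\theta_j-\theta_k}\le\rho\text{ for all }j,k\}.
\]

\subsection{The integral inside \texorpdfstring{$\varOmega_0$}{Omega0}}

We first cut off the non-quadratic part of $\log F$, one edge at a time. Fix
$jk\in G$, write $\mu=\mu_{jk}$, and let $c_m$ be the coefficient of
$(x_j-x_k)^m$ in the definition of~$f_m$. For real $\abs{x}\le\frac14$, the
real and imaginary parts of $\log\varphi_{jk}(x)+2\ljk\lkj x^2$ are
\begin{equation}\label{taylor}
\begin{aligned}
  \tfrac12\log\bigl(1-(1-\mu^2)\sin^2x\bigr)+\tfrac12(1-\mu^2)x^2
       &=c_4x^4+c_6x^6+O(x^8),\\
  \arctan(\mu\tan x)-\mu x&=-c_3x^3+O(R\abs{x}^5).
\end{aligned}
\end{equation}
The left sides are analytic on the complex disc $\abs{x}\le\frac12$, where
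they are $O(1)$ and $O(R)$ respectively. So the expansions are uniform and
may be differentiated. Note that $c_3=O(R)$ and $c_4,c_6=O(1)$.

Fix a smooth even function $\chi:\Reals\to[0,1]$ that equals $1$ on $[-1,1]$
and $0$ outside $[-2,2]$. Define
\[
   g_{jk}(x):=\chi(x/\rho)\bigl(\log\varphi_{jk}(x)+2\ljk\lkj x^2\bigr),
   \qquad f(\xvec):=\sum_{jk\in G}g_{jk}(x_j-x_k),
\]
with $g_{jk}(x)=0$ for $\abs{x}\ge2\rho$. Then $\Re f$ is even, $\Im f$ is
odd, and
\begin{equation}\label{Fexp}
   F(\xvec)=e^{-\xvec\trans L\xvec+f(\xvec)}\quad\text{on}\quad
   \varOmega:=\{\xvec\in\Reals^n:\abs{x_j-x_k}\le\rho\text{ for all }j,k\}.
\end{equation}
Put $\delta:=R\rho+\rho^2=o(1)$. By~\eqref{taylor} and the product rule, on
the whole real line
\begin{equation}\label{gbounds}
   g_{jk}=O(\delta\rho^2),\qquad g_{jk}'=O(\delta\rho),\qquad
   g_{jk}''=O(\delta),\qquad \Im g_{jk}'=O(R\rho^2).
\end{equation}

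Write $\X=T\Z$, where $T:=(2A)^{-1/2}$ and $\Z$ is a standard Gaussian
vector. For a function $q$ on $\Reals^n$, let $\tilde q(\zvec):=q(T\zvec)$.

\begin{lemma}\label{l:chain}
Let $q(\xvec)=\sum_{jk\in G}q_{jk}(x_j-x_k)$, where each
$q_{jk}:\Reals\to\Complexes$ is smooth. Then, with $\xvec=T\zvec$,
\[
  \norm{\nabla\tilde q(\zvec)}^2=O(1)\sum_{jk\in G}\abs{q_{jk}'(x_j-x_k)}^2,
  \qquad
  \norm{\nabla^2\tilde q(\zvec)}=O(1)\max_{jk\in G}\,\abs{q_{jk}''(x_j-x_k)}.
\]
If the $q_{jk}$ are real and their first derivatives grow at most
polynomially, then
\begin{equation}\label{varbound}
   \Var q(\X)=O(n\varDelta)\max_{jk\in G}\E\bigl[q_{jk}'(X_j-X_k)^2\bigr].
\end{equation}
\end{lemma}
\begin{proof}
Let $Q$ be the matrix of the map $\zvec\mapsto(x_j-x_k)_{jk\in G}$. By
Lemma~\ref{l:basic}(a) we have $\norm{Q\zvec}^2=O(\xvec\trans L\xvec)$, and
$\xvec\trans L\xvec\le\xvec\trans A\xvec=\frac12\norm{\zvec}^2$. Thus
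$\norm{Q}=O(1)$. The first two bounds follow, since
$\nabla\tilde q=Q\trans(q'_{jk})_{jk\in G}$ and
$\nabla^2\tilde q=Q\trans\operatorname{diag}(q''_{jk})\,Q$. The gradient
bound and the Poincar\'e inequality~\eqref{poincare} give~\eqref{varbound}.
\end{proof}

\begin{lemma}\label{l:moments}
We have $\Var\Im f(\X)=o(\log n)$ and
\[
   \E\Re f(\X)+\tfrac12\Var\Re f(\X)-\tfrac12\Var\Im f(\X)=\psi+O(\eta).
\]
\end{lemma}
\begin{proof}
Fix $jk\in G$ and put $Y:=X_j-X_k$. By Lemma~\ref{l:basic}(c), for each fixed
$m\ge0$ we have $\E\abs{Y}^m=O(\varDelta^{-m/2})$ and
$\E[\abs{Y}^m\ind_{\abs{Y}>\rho}]=e^{-\Omega(\log^6n)}$.
Using~\eqref{taylor} when $\abs{Y}\le\rho$ and~\eqref{gbounds} otherwise, we
get
\begin{align*}
   \E\abs{\Re g_{jk}(Y)-c_4Y^4-c_6Y^6}&=O(\varDelta^{-4}),\\
   \E\bigl(\Re g'_{jk}(Y)-4c_4Y^3\bigr)^2&=O(\varDelta^{-5}),\\
   \E\bigl(\Im g'_{jk}(Y)+3c_3Y^2\bigr)^2&=O(R^2\varDelta^{-4}).
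\end{align*}
We now suppress the argument $\X$. Summing the first line over the edges
gives $\E\Re f=\E f_4+\E f_6+O(\varDelta^{-3}n)$. By~\eqref{varbound},
\begin{align*}
  \Var f_4&=O(\varDelta^{-2}n), & \Var(\Re f-f_4)&=O(\varDelta^{-4}n),\\
  \Var f_3&=O(R^2\varDelta^{-1}n), & \Var(\Im f+f_3)&=O(R^2\varDelta^{-3}n).
\end{align*}
The Cauchy--Schwarz inequality then yields
\[
  \Var\Re f=\Var f_4+O(\varDelta^{-3}n),\qquad
  \Var\Im f=\Var f_3+O(R^2\varDelta^{-2}n),
\]
and both claims follow from Lemma~\ref{l:basic}(d).
\end{proof}

Next we show that the restriction to $\varOmega$ can be removed. We use
Pr\'ekopa's theorem~\cite{Prekopa}: if an integrable function on
$\Reals\times\Reals^{n-1}$ is log-concave, then its integral over the second
variable is a log-concave function of the first. This way of comparing with a
Gaussian goes back to Brascamp and Lieb~\cite{BL}.

\begin{lemma}\label{l:tail}
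We have
$\E\bigl[e^{\Re f(\X)}\ind_{\X\notin\varOmega}\bigr]
=O(n^{-2})\E e^{\Re f(\X)}$.
\end{lemma}
\begin{proof}
Fix $j\ne k$ and write $X_j-X_k=\sigma\,\avec\cdot\Z$, where $\norm{\avec}=1$
and $0<\sigma=O(\varDelta^{-1/2})$. Lemma~\ref{l:chain} and~\eqref{gbounds}
give $\norm{\nabla^2\Re\tilde f}=O(\delta)<\frac12$, so the even function
\[
   \exp\bigl(\Re\tilde f(\zvec)-\tfrac12\norm{\zvec}^2
        +\tfrac14(\avec\cdot\zvec)^2\bigr)
\]
is log-concave. Its integral $w(y)$ over the hyperplane $\avec\cdot\zvec=y$
is therefore even and log-concave, and hence non-increasing for $y\ge0$. With
$t:=\rho/\sigma=\Omega(\log^3n)$,
\[
  \frac{\E\bigl[e^{\Re f(\X)}\ind_{\abs{X_j-X_k}>\rho}\bigr]}{\E e^{\Re f(\X)}}
  =\frac{\int_t^\infty w(y)e^{-y^2/4}\,dy}{\int_0^\infty w(y)e^{-y^2/4}\,dy}
  \le\frac{\int_t^\infty e^{-y^2/4}\,dy}{\int_0^t e^{-y^2/4}\,dy}
  =e^{-\Omega(\log^6n)}.
\]
Now sum over the pairs $j,k$.
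\end{proof}

\begin{lemma}\label{l:inside}
With $K:=\pi^{(n+1)/2}\varDelta^{1/2}n^{1/2}\abs{A}^{-1/2}$, we have
\[
   \int_{\varOmega_0}F(\tvec)\,d\tvec=\bigl(1+O(\eta n^{o(1)})\bigr)Ke^\psi,
   \qquad
   \int_{\varOmega_0}\abs{F(\tvec)}\,d\tvec=n^{o(1)}Ke^\psi .
\]
\end{lemma}
\begin{proof}
Since $\rho=o(1)$, the slice $\theta_n=0$ of $\varOmega_0$ can be identified
with $\varOmega':=\{\yvec\in\varOmega:y_n=0\}$. Translation invariance gives
$\int_{\varOmega_0}F=\pi\int_{\varOmega'}F$. On the other hand, substitute
$\xvec=\yvec+(t,\ldots,t)$ with $y_n=0$ and integrate over $t\in\Reals$.
By~\eqref{Fexp},
\[
   \int_\varOmega e^{-\xvec\trans A\xvec+f(\xvec)}\,d\xvec
   =\Bigl(\frac{\pi}{\varDelta n}\Bigr)^{1/2}\int_{\varOmega'}F(\yvec)\,d\yvec.
\]
Hence $\int_{\varOmega_0}F=K\E[e^{f(\X)}\ind_{\X\in\varOmega}]$, and the same
holds for $\abs{F}$ and $\Re f$. By Lemma~\ref{l:tail} and the bound
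$n^{-2}\le\eta$, it remains to show that
\begin{equation}\label{Eef}
   \E e^{f(\X)}=\bigl(1+O(\eta n^{o(1)})\bigr)e^\psi,\qquad
   \E e^{\Re f(\X)}=n^{o(1)}e^\psi .
\end{equation}

By Lemma~\ref{l:chain} and~\eqref{gbounds}, Theorem~\ref{t:gauss} applies to
both $\tilde f$ and $\Re\tilde f$ with
$\alpha^2=O(n\varDelta\delta^2\rho^2)$ and $\beta=O(\delta)$. Thus
\[
   \alpha^2\beta=O(n\delta^3\log^6n)=O(\eta\log^{24}n)=o(1).
\]
By parity, $\Im f(\X)$ has mean zero and is uncorrelated with $\Re f(\X)$.
So Lemma~\ref{l:moments} says that
\[
   \E f(\X)+\tfrac12\E\bigl(f(\X)-\E f(\X)\bigr)^2=\psi+O(\eta),\qquad
   e^{\frac12\Var\Im f(\X)}=n^{o(1)},
\]
and also that $\E\Re f(\X)+\frac12\Var\Re f(\X)=\psi+o(\log n)$.
Theorem~\ref{t:gauss} now gives~\eqref{Eef}.
\end{proof}

\subsection{The integral outside \texorpdfstring{$\varOmega_0$}{Omega0}}

Call $\tvec\in(\Rpi)^n$ \textit{stable} if, for every $m$, we have
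$\abs{F(\tvec')}\le n^{4m}\abs{F(\tvec)}$ whenever $\tvec'$ differs from
$\tvec$ in at most $m$ coordinates.

\begin{lemma}\label{l:unstable}
The unstable points contribute a fraction $O(n^{-2})$ of
$\int_{(\Rpi)^n}\abs{F(\tvec)}\,d\tvec$.
\end{lemma}
\begin{proof}
Take a set $U$ of $m\ge1$ coordinates, fix all the others, and let $I$ be the
mean of $\abs{F}$ on the resulting copy of $(\Rpi)^m$. Each $B_j$ takes at
most $d_j+1\le n$ values. So, by~\eqref{Fdef}, the restriction of $F$ to this
copy has at most $n^m$ non-zero Fourier coefficients. Each has modulus at
most $I$, whence $\max\abs{F}\le n^mI$ on the copy. The points of the copy at
which $\abs{F}<n^{-4m}\max\abs{F}$ therefore contribute at most a fraction
$n^{-3m}$ of the integral of $\abs{F}$ over it.

Every unstable point is of this kind for some $U$. Integrating over the fixed
coordinates and summing over $U$, we bound the required fraction by
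$\sum_{m\ge1}\binom nm n^{-3m}=O(n^{-2})$.
\end{proof}

\begin{lemma}\label{l:energy}
Let $\tvec$ be stable. Suppose that $\tau:\Rpi\to\Rpi$ and
$u:\Rpi\to\Complexes$ satisfy
\begin{equation}\label{contract}
   \pabs{\tau(x)-\tau(y)}+\abs{u(x)-u(y)}\le\pabs{x-y}
   \qquad\text{for all }x,y,
\end{equation}
and that $\tau(\theta_j)\ne\theta_j$ for at most $m$ indices $j$. Then
\[
   \sum_{j<k}\abs{u(\theta_j)-u(\theta_k)}^2=O(mn\varDelta^{-1}\log n).
\]
\end{lemma}
\begin{proof}
The value $\abs{\varphi_{jk}(x)}^2=1-4\ljk\lkj\sin^2x$ depends only on
$\pabs{x}$. For $0\le y\le x\le\frac\pi2$ we have
$\sin^2x-\sin^2y=\sin(x+y)\sin(x-y)\ge\sin^2(x-y)$. By
Lemma~\ref{l:basic}(a), there is thus a constant $c>0$ such that
\[
  \abs{\varphi_{jk}(x)}^2
  \le\abs{\varphi_{jk}(y)}^2\bigl(1-4\ljk\lkj\sin^2(x-y)\bigr)
  \le\abs{\varphi_{jk}(y)}^2e^{-2c(x-y)^2}.
\]
Put $\theta'_j:=\tau(\theta_j)$, and apply this to each edge with
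$x=\pabs{\theta_j-\theta_k}$ and $y=\pabs{\theta'_j-\theta'_k}$.
By~\eqref{contract} and stability,
\[
  \abs{F(\tvec)}\exp\Bigl(c\sum_{jk\in G}\abs{u(\theta_j)-u(\theta_k)}^2\Bigr)
  \le\abs{F(\tvec')}\le n^{4m}\abs{F(\tvec)} .
\]
Stability and $F(\boldsymbol{0})=1$ imply $F(\tvec)\ne0$. So the sum over the
edges is $O(m\log n)$, and Lemma~\ref{l:basic}(b) finishes the proof.
\end{proof}

\begin{lemma}\label{l:stable}
Every stable point lies in $\varOmega_0$.
\end{lemma}
\begin{proof}
Let $\tvec$ be stable and put $s:=\varDelta^{-1/2}\log n$. First apply
Lemma~\ref{l:energy} with $\tau=0$, $u(x)=\frac12e^{2ix}$ and $m=n$. Here
$\abs{u(x)-u(y)}=\abs{\sin(x-y)}$ lies between $\frac2\pi\pabs{x-y}$ and
$\pabs{x-y}$. By averaging, some $k$ satisfies
\[
   \sum_{j=1}^n\pabs{\theta_j-\theta_k}^2=O(n\varDelta^{-1}\log n)=o(ns^2).
\]
Translate so that $\theta_k=0$, and let $m(t)$ be the number of $j$ with
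$\pabs{\theta_j}>t$. We have shown that $m(s)\le n/2$.

Now let $s\le t\le\pi/6$. Let $\tau$ be the continuous map that fixes
$[-t,t]$ pointwise and sends the complementary arc linearly onto $[-t,t]$,
and let $u(x):=\frac12\max\{\pabs{x}-t,0\}$. Apart from finitely many points,
we have $\tau'=1$ and $u'=0$ on $[-t,t]$, while elsewhere
$\abs{\tau'}=2t/(\pi-2t)\le\frac12$ and $\abs{u'}=\frac12$. Integrating
$\abs{\tau'}+\abs{u'}\le1$ along a shortest arc from $x$ to $y$
gives~\eqref{contract}.

The map $\tau$ moves $m(t)$ coordinates of $\tvec$. At least $n/2$
coordinates have $u(\theta_j)=0$, and $m(t+s)$ of them have
$u(\theta_j)>s/2$. Lemma~\ref{l:energy} therefore gives
\[
   \tfrac18ns^2\,m(t+s)=O\bigl(m(t)\,n\varDelta^{-1}\log n\bigr),
\]
so that $m(t+s)\le\frac12m(t)$. Take $\ell:=\lfloor\log_2n\rfloor+1$, and
note that $2\ell s\le\rho=o(1)$. Iterating from $t=s$ gives
$m(\ell s)\le2^{-\ell}n<1$. Hence $\pabs{\theta_j}\le\rho/2$ for every~$j$.
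\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

By Lemmas~\ref{l:unstable} and~\ref{l:stable}, the integral of $\abs{F}$
outside $\varOmega_0$ is $O(n^{-2})$ times its integral
inside~$\varOmega_0$. As $n^{-2}\le\eta$, Lemmas~\ref{l:fourier}
and~\ref{l:inside} give
\[
   N(G,\bvec)=\bigl(1+O(\eta n^{o(1)})\bigr)\,
   \pi^{-(n-1)/2}P(G,\bvec)^{-1}\varDelta^{1/2}n^{1/2}\abs{A}^{-1/2}e^{\psi}.
\]
We have $\eta n^{o(1)}=o(1)$ by Lemma~\ref{l:basic}(d), and
$n^{o(1)}\le\varDelta^{\eps/2}$ by~A1. So the first factor is
$\exp\bigl(O(\eta\varDelta^{\eps/2})\bigr)$, and
$\eta\varDelta^{\eps/2}\le R^3\varDelta^{-3/2+\eps/2}n+\varDelta^{-3+\eps}n$.
\qed

\section{Appendix}

Nothing in this section depends on the graph. Let $\Z$ and $\Z'$ be
independent standard Gaussian vectors in~$\Reals^n$. Inside an expectation or
variance, a function written without an argument is evaluated at~$\Z$.

\subsection{A covariance identity}

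Call a continuously differentiable function $u:\Reals^n\to\Complexes$
\textit{moderate} if its gradient grows at most exponentially. For such $u$,
define
\[
   Du(\zvec):=\int_0^{\pi/2}\E\nabla u(\zvec\cos a+\Z'\sin a)\,\sin a\,da .
\]
This is an average of values of $\nabla u$, so
$\norm{Du}\le\sup\norm{\nabla u}$. The next lemma is classical
(see~\cite{BGH}).

\begin{lemma}\label{l:cov}
If $u$ and $w$ are moderate, then
\begin{equation}\label{cov}
   \E\bigl[(u-\E u)\,w\bigr]=\E\bigl[Du\cdot\nabla w\bigr].
\end{equation}
If $u$ is also real, then
\begin{equation}\label{poincare}
   \Var u\le\E\norm{\nabla u}^2 .
\end{equation}
\end{lemma}
\begin{proof}
The vectors $\Z_a:=\Z\cos a+\Z'\sin a$ and $\Z'_a:=\Z'\cos a-\Z\sin a$ are
again independent and standard, and $\Z=\Z_a\cos a-\Z'_a\sin a$. Gaussian
integration by parts in $\Z_a'$ gives
\[
  \frac{d}{da}\E\bigl[u(\Z_a)w(\Z)\bigr]
  =\E\bigl[(\nabla u(\Z_a)\cdot\Z'_a)\,w(\Z)\bigr]
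  =-\sin a\,\E\bigl[\nabla u(\Z_a)\cdot\nabla w(\Z)\bigr].
\]
Integrating over $0\le a\le\pi/2$ proves~\eqref{cov}. When $w=u$ is real, the
last expectation is at most $\E\norm{\nabla u}^2$ by the Cauchy--Schwarz
inequality, which proves~\eqref{poincare}.
\end{proof}

\subsection{Integration theorem}

\begin{theorem}\label{t:gauss}
Let $f:\Reals^n\to\Complexes$ be twice continuously differentiable, with
$\norm{\nabla f}\le\alpha$ and $\norm{\nabla^2f}\le\beta$ everywhere. Then
\[
   \E e^{f}=(1+\zeta)\,e^{\E f+\frac12\E(f-\E f)^2},\qquad\text{where}\quad
   \abs{\zeta}\le e^{\frac12\Var\Im f}\bigl(e^{\alpha^2\beta/2}-1\bigr).
\]
\end{theorem}
\begin{proof}
We may assume that $\E f=0$. Put $v:=\E f^2$, $\kappa:=\frac12\alpha^2\beta$
and $\varGamma:=Df\cdot\nabla f$. By~\eqref{cov}, $\E\varGamma=v$. The
Jacobian matrix of $Df$ has norm at most
$\beta\int_0^{\pi/2}\cos a\sin a\,da=\frac12\beta$. So the product rule gives
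$\norm{\nabla\varGamma}\le\frac32\alpha\beta$, and consequently
$\abs{D\varGamma\cdot\nabla f}\le3\kappa$.

For $0\le t\le1$, let $M(t):=\E e^{tf}$. The function $e^{tf}$ is moderate
because $f$ is Lipschitz. Apply~\eqref{cov} with $w=e^{tf}$, first for $u=f$
and then for $u=\varGamma$:
\[
   M'(t)=\E\bigl[fe^{tf}\bigr]=t\E\bigl[\varGamma e^{tf}\bigr]
   =tvM(t)+t^2\E\bigl[(D\varGamma\cdot\nabla f)\,e^{tf}\bigr].
\]
Therefore
\begin{equation}\label{ode}
   \abs{M'(t)-tvM(t)}\le3\kappa t^2\E e^{t\Re f}.
\end{equation}
The function $\Re f$ satisfies the same hypotheses as $f$, and for
it~\eqref{ode} gives
$\frac{d}{dt}\log\E e^{t\Re f}\le t\Var\Re f+3\kappa t^2$. Hence
\[
   \E e^{t\Re f}\le\exp\bigl(\tfrac12t^2\Var\Re f+\kappa t^3\bigr).
\]
Insert this in~\eqref{ode} and use $\Re v=\Var\Re f-\Var\Im f$ to obtain
\[
   \Bigl|\frac{d}{dt}\bigl(M(t)e^{-t^2v/2}\bigr)\Bigr|
   \le3\kappa t^2e^{\kappa t^3}\,e^{\frac12\Var\Im f}.
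\]
Integration over $[0,1]$ gives the stated bound on
$\zeta=M(1)e^{-v/2}-1$.
\end{proof}

\end{document}
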